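\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\Large An elementary proof of proportionality for reaction-diffusion
and Schr\"odinger systems with controlled diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}. We give a short proof of the classification
theorem of Montaru and Sirakov for nonnegative entire solutions of a class of
noncooperative systems governed by an Isaacs operator. The proof consists in
maximizing one explicit function, and uses no Harnack inequality, integral
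estimate or regularity theory. A variant of it shows that one of the hypotheses
on the exponents can be dropped.}

\section{Introduction}

This note concerns nonnegative solutions in $\rn$ of the system
\begin{equation}\label{model}
\left\{\begin{aligned}
-F(D^2u)&=u\,v^p(av^q-cu^q),\\
-F(D^2v)&=v\,u^p(bu^q-dv^q),
\end{aligned}\right.
\end{equation}
where the exponents satisfy
\begin{equation}\label{pq}
p\ge0,\qquad q>0,\qquad q\ge|1-p|,
\end{equation}
and the coefficients are constants such that
\begin{equation}\label{abcd}
a,b>0,\qquad c,d\ge0,\qquad ab\ge cd.
\end{equation}
The choices $(p,q)=(0,1)$, $(0,2)$ and $(1,1)$ give, respectively, a
Lotka-Volterra system, a model of Bose-Einstein condensates and a model of
chemical reactions; see \cite[Section 1.3]{MSS}. Here $F$ is any Isaacs operator
(Definition \ref{isaacs} below), and solutions are continuous viscosity
solutions.

Let us recall how such systems have been treated. If $p=0$ and $c,d>0$, then for
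the Laplacian and a suitable $K>0$ the function $W=|u-Kv|$ satisfies
$\Delta W\ge c_0W^{1+q}$. It therefore vanishes, by the theorem of Keller and
Osserman \cite{Ke,Os}; see \cite{Lou,Fa}. This coercivity is lost when $p>0$ or
$cd=0$. After partial results of Quittner and Souplet \cite{QS}, the Laplacian
was settled by Montaru, Sirakov and Souplet \cite{MSS}. They showed that
$Z=\min(u,Kv)$ satisfies $-\Delta Z\ge c_0W^{p+q}Z$, and exploited the spherical
means of the subharmonic weight. We refer to \cite{QS2} for a recent survey.

Montaru and Sirakov \cite{MS} then reached all Isaacs operators. In place of
spherical means they use two estimates from the Krylov-Safonov theory: the local
maximum principle, which bounds $W$ from below in $L^\gamma$ for small $\gamma$,
and a quantitative strong maximum principle, which transfers this bound to $Z$.
Their classification theorem \cite[Theorem 1.1]{MS} is the following.

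\begin{thm}\label{main}
Let $F$ be an Isaacs operator and let \eqref{pq} and \eqref{abcd} hold. For every
nonnegative solution $(u,v)$ of \eqref{model} in $\rn$, either $u\equiv0$, or
$v\equiv0$, or $u\equiv Kv$ for some constant $K>0$.
\end{thm}

Our purpose is to prove this theorem without those estimates. After a
normalization which makes $K=1$, we maximize
\[
t^\theta\,\bigl(1-|x|^2/R^2\bigr)^4\,\bigl(u(x)-t\,v(x)\bigr)
\]
in {\it both} $x$ and $t$, for a small $\theta>0$. The equations give $u-tv$ a
coercive term of size $tv\,u^{p+q}$. For fixed $t$ this term degenerates where
$v$ is small. But maximality in $t$ forces $tv$ to be comparable to $u$, so at
the maximum point the term has size $u^{1+p+q}$ and the Keller-Osserman argument
applies. The factor $t^\theta$ costs only a small power of $R$, because $v$
cannot decay faster than polynomially. The only result we quote in the proof is
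the Crandall-Ishii lemma, and it is not needed for $C^2$ solutions.

Several ingredients are borrowed. The constant $K$ and the supersolution $Z$ come
from \cite{MSS}, and the barrier blowing up on a sphere from \cite{Os}. Lower
bounds for supersolutions by powers of $|x|$ are classical (see \cite{CL} for
Pucci operators). They were combined with coercive inequalities for $W$, under
restrictions on the exponents, in \cite{QS,MSS,MS}. Comparing $u$ with all
multiples of $v$ is the familiar sweeping device. The step which appears to be
new is the weighted maximization in $t$.

Section \ref{more} states an extension to other exponents, Section \ref{prelim}
contains three elementary lemmas, and Section \ref{proofs} gives the proofs. The
proof of Theorem \ref{main} consists of Sections \ref{prelim} and \ref{pmain}.

\section{More general results}\label{more}

The system \eqref{model} is the case $r=1$ of
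\begin{equation}\label{gen}
\left\{\begin{aligned}
-F(D^2u)&=f:=u^rv^p(av^q-cu^q),\\
-F(D^2v)&=g:=v^ru^p(bu^q-dv^q)
\end{aligned}\right.\qquad\mbox{in }\ \rn.
\end{equation}
Throughout we assume \eqref{abcd} and
\begin{equation}\label{pqr}
p,r\ge0,\qquad q>0,\qquad r<1+\beta,\qquad\mbox{where }\ \beta:=p+q.
\end{equation}

Set $\jb{x}=(1+|x|^2)^{1/2}$. We call $\alpha\ge0$ a {\it decay exponent} of $F$
if every positive solution of $-F(D^2z)\ge0$ in $\rn$ satisfies
$z\ge m\jb{x}^{-\alpha}$ for some $m>0$. Lemma \ref{barrier} below provides one
for every $F$. If $\alpha^*(F)$ denotes the scaling exponent of $F$, which is
$n-2$ for the Laplacian, then $\max\{\alpha^*(F),0\}$ is a decay exponent
\cite[Lemma 3.8 and Theorem 4.3]{AS}. We use this last fact only to compare
statements.

\begin{thm}\label{ext}
Let $F$ be an Isaacs operator with decay exponent $\alpha$, and let \eqref{abcd}
and \eqref{pqr} hold. A positive solution of \eqref{gen} satisfies $u\equiv Kv$,
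with $K$ given by Lemma \ref{alg}, in each of the following cases:
\begin{itemize}
\item[(i)] $(r-1)\alpha<2$, and either $p+q+r>1$ or $u,v$ are bounded;
\item[(ii)] $p\alpha\le2$, $\;c,d>0$ and $q+r>1$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 2.6]{MS} except for two borderline cases, which our
argument does not reach: $r=1+2/\alpha^*(F)$ in part i) of that theorem, and
unbounded solutions when $r=0$ and $p+q=1$. Neither occurs for $r=1$. On the
other hand, boundedness is no longer required when $p+q<1<p+q+r$, and the
hypothesis $q\ge|p-r|$ is weakened to $r<1+p+q$. Whether that hypothesis is
necessary was left open in \cite[Section 1.2]{MSS}. For \eqref{model} it can be
removed altogether.

\begin{cor}\label{cor}
Theorem \ref{main} holds for all $p\ge0$ and $q>0$.
\end{cor}

\section{Preliminaries}\label{prelim}

Fix $0<\lambda\le\Lambda$. For a symmetric matrix $M$, let $\Mp(M)$ and $\Mm(M)$
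be the maximum and the minimum of $\mathrm{tr}(AM)$ over
$\lambda I\le A\le\Lambda I$.

\begin{Def}\label{isaacs}
$F$ is an Isaacs operator if, for all symmetric matrices $M,N$ and all $t\ge0$,
\[
\Mm(M-N)\le F(M)-F(N)\le\Mp(M-N),\qquad F(tM)=tF(M).
\]
\end{Def}

The first lemma reduces matters to $K=1$.

\begin{lem}\label{alg}
There is $K>0$ such that, if $(u,v)$ solves \eqref{gen}, then $(u,Kv)$ solves a
system of the same form whose coefficients satisfy
\begin{equation}\label{norm}
a-c=b-d\ge0.
\end{equation}
If \eqref{norm} holds, then at every point where $v>0$ and $\tau:=u/v\ge1$,
\begin{equation}\label{fg}
g\ge b(1-\tau^{-q})\,v^ru^\beta\ge0,\qquad f\le\tau^{r-\beta}g.
\end{equation}
\end{lem}

\begin{proof}
The pair $(u,Kv)$ solves \eqref{gen} with $(a,b,c,d)$ replaced by
$(aK^{-p-q},\,bK^{1-r},\,cK^{-p},\,dK^{1-q-r})$. These satisfy \eqref{norm} if
\[
K^{1+p-r}(bK^q-d)=a-cK^q\ge0.
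\]
Consider the interval of those $K>0$ for which $bK^q\ge d$ and $cK^q\le a$. It is
nonempty since $ab\ge cd$. The function $K^{1+p-r}(bK^q-d)-(a-cK^q)$ is
nonpositive at its left end (with limit $-a$ if $d=0$) and nonnegative at its
right end (with limit $+\infty$ if $c=0$). Hence it has a zero in this interval.

The first inequality in \eqref{fg} follows from $d\le b$. Since $u\ge v$, we also
have
\[
f\le(a-c)\,u^rv^\beta=\tau^{r-\beta}(b-d)\,v^ru^\beta\le\tau^{r-\beta}g.\qedhere
\]
\end{proof}

The next lemma is the standard comparison with a power of $|x|$.

\begin{lem}\label{barrier}
Let $z,\kappa\ge0$ be continuous, $z\not\equiv0$, and $-F(D^2z)+\kappa z\ge0$ in
$\rn$. Then $z>0$. If $\kappa\equiv0$, then $z\ge m\jb{x}^{-n\Lambda/\lambda}$
for some $m>0$.
\end{lem}

\begin{proof}
After a translation, $z\ge\mu>0$ on some ball $\overline{B_\delta}$. Given
$R>\delta$, take $\gamma\ge n\Lambda/\lambda$ with
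$\lambda\gamma\ge R^2\sup_{B_R}\kappa$, and set
$\psi=\mu\delta^\gamma(|x|^{-\gamma}-R^{-\gamma})$. In the annulus
$\delta<|x|<R$,
\[
F(D^2\psi)\ge\Mm(D^2\psi)
=\mu\delta^\gamma\gamma\bigl[\lambda(\gamma+1)-\Lambda(n-1)\bigr]|x|^{-\gamma-2}
>\kappa\psi .
\]
We have $z\ge\psi$ on the boundary of the annulus. At a negative interior minimum
of $z-\psi$ we would get $F(D^2\psi)\le\kappa z\le\kappa\psi$. Hence $z\ge\psi>0$
in the annulus. If $\kappa\equiv0$, keep $\gamma=n\Lambda/\lambda$ and let
$R\to\infty$.
\end{proof}

The last lemma is a well-known property of viscosity solutions. For $C^2$
solutions it is immediate from Definition \ref{isaacs}.

\begin{lem}\label{touch}
Let $(u,v)$ solve \eqref{gen}, let $t>0$ and $\varphi\in C^2$. If $u-tv-\varphi$
has a local maximum at $x_0$, then $tg-f\le\Mp(D^2\varphi)$ at $x_0$.
\end{lem}

\begin{proof}
Adding $|x-x_0|^4$ to $\varphi$, we may assume the maximum is strict. Then
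$(u-\varphi)(x)-tv(y)-j|x-y|^2$ has local maximum points $(x_j,y_j)\to(x_0,x_0)$
as $j\to\infty$. The Crandall-Ishii lemma \cite[Theorem 3.2]{CIL} states that at
such a point there are matrices $X_j\le Y_j$ with
$(\xi_j,X_j)\in\overline J^{2,+}(u-\varphi)(x_j)$ and
$(\xi_j,Y_j)\in\overline J^{2,-}(tv)(y_j)$, where $\xi_j=2j(x_j-y_j)$ and
$\overline J^{2,\pm}$ are the closed semijets. The two equations give
\[
tg(y_j)-f(x_j)\le F\bigl(X_j+D^2\varphi(x_j)\bigr)-F(Y_j)
\le\Mp\bigl(D^2\varphi(x_j)\bigr),
\]
and we let $j\to\infty$.
\end{proof}

\section{Proportionality of the components in $\rn$}\label{proofs}

By Lemma \ref{alg} we may assume \eqref{norm}, and we must show that $u\equiv v$.
The hypotheses are invariant under the exchange of $(u,a,c)$ and $(v,b,d)$, so it
suffices to prove $u\le v$.

\subsection{Proof of Theorem \ref{main}}\label{pmain}

Here $r=1$, and $\beta\ge1$ by \eqref{pq}. Assume $u\not\equiv0$ and
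$v\not\equiv0$. Lemma \ref{barrier} with $\kappa=cv^pu^q$ gives $u>0$, and
likewise $v>0$. By \eqref{fg} we have $g\ge0$ where $v\le u$, and by symmetry
$f\ge0$ where $u\le v$. A test function touching $Z=\min(u,v)$ from below touches
the smaller component from below, so $-F(D^2Z)\ge0$. By Lemma \ref{barrier}
again,
\begin{equation}\label{lower}
v\ge Z\ge m\jb{x}^{-\alpha},\qquad\alpha=n\Lambda/\lambda.
\end{equation}

Suppose that $u>v$ at some point, which we take as the origin. Fix $T$ with
$1<T<u(0)/v(0)$, and set $\theta=1/(\alpha\beta)\le1$. For $R\ge1$ define
\[
\eta(x)=1-\frac{|x|^2}{R^2},\qquad
G(x,t)=t^\theta\,\eta(x)^4\,\bigl(u(x)-tv(x)\bigr)
\quad\mbox{on }\ \overline{B_R}\times[T,\infty).
\]
The number $G(0,T)$ is positive and independent of $R$, while $G\le0$ if $|x|=R$
or $t$ is large. Hence $G$ attains its maximum at a point $(x_0,t)$ with
$|x_0|<R$ and $T\le t<u(x_0)/v(x_0)$. Below, functions are evaluated at $x_0$,
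and the constants $c_0,C>0$ do not depend on $R$.

\smallskip\noindent{\it Maximality in $t$.}
We have $\partial_tG\le0$, that is, $\theta(u-tv)\le tv$. Thus
$tv\ge\frac{\theta}{1+\theta}\,u$. Since $\beta\ge1$, \eqref{fg} gives $f\le g$,
and therefore
\begin{equation}\label{tvar}
tg-f\ \ge\ (1-T^{-1})\,tg\ \ge\ (1-T^{-1})\,b\,(1-T^{-q})\,tv\,u^\beta
\ \ge\ c_0\,u^{1+\beta}.
\end{equation}

\noindent{\it Maximality in $x$.}
The function $\mu\eta^{-4}$ touches $u-tv$ from above at $x_0$, where $\mu>0$ is
the value of $\eta^4(u-tv)$ at $x_0$. Since
\[
D^2(\eta^{-4})=80R^{-4}\eta^{-6}\,x\otimes x+8R^{-2}\eta^{-5}I
\le88R^{-2}\eta^{-6}I,
\]
Lemma \ref{touch} gives
\begin{equation}\label{xvar}
tg-f\le CR^{-2}\eta^{-2}u.
\end{equation}

\noindent{\it Conclusion.}
By \eqref{tvar} and \eqref{xvar} we have
$\eta^2u\le(\eta^2u^\beta)^{1/\beta}\le CR^{-2/\beta}$. By \eqref{lower} we have
$t<u/v\le CR^\alpha u$. Hence
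\[
0<G(0,T)\le t^\theta\eta^4u\le CR^{\alpha\theta}(\eta^2u)^{1+\theta}
\le CR^{1/\beta}R^{-2/\beta},
\]
which is false for large $R$. \hfill$\Box$

\subsection{Proof of Theorem \ref{ext} and Corollary \ref{cor}}

As above, $\min(u,v)$ is a supersolution, so $v\ge m\jb{x}^{-\alpha}$, now with
the given $\alpha$. Suppose that $1<T<u(0)/v(0)$. We modify the weight and the
cut-off. For $0<\varepsilon\le1$ let
\[
\eta(x)=1-\varepsilon\log(1+|x|^2),\qquad
G(x,t)=t^\theta e^{-N/t}\,\eta(x)^k\,\bigl(u(x)-tv(x)\bigr)
\]
on $\{\eta\ge0\}\times[T,\infty)$. The parameters $\theta\ge0$ and $N,k>0$ are
chosen below; they and all constants are independent of $\varepsilon$, and so is
$G(0,T)>0$. Again $G$ has a maximum point $(x_0,t)$ with $\eta>0$ and
$T\le t<\tau=u/v$.

We have $|D\eta|^2\le4\varepsilon\jb{x}^{-2}$ and
$-D^2\eta\le2\varepsilon\jb{x}^{-2}I$, hence
$D^2(\eta^{-k})\le C\varepsilon\jb{x}^{-2}\eta^{-k-2}I$. Maximality in $t$ and in
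$x$ now gives
\begin{equation}\label{both}
\frac{\tau}{t}\le1+\frac{t}{\theta t+N},\qquad
tg-f\le C\varepsilon\jb{x_0}^{-2}\eta^{-2}u.
\end{equation}

Put $\rho=\max\{r-\beta,0\}<1$ and $\delta=(1-T^{\rho-1})/2>0$. Once a number
$T_1>T$ has been fixed, we choose $N$ so large that
$(1+T_1/N)T^{\rho-1}\le1-\delta$. If $t\le T_1$, then
$\tau^\rho/t\le(\tau/t)\,t^{\rho-1}\le1-\delta$ by \eqref{both}, and \eqref{fg}
yields
\begin{equation}\label{gain}
tg-f\ge\delta\,tg\ge c_0\,t\,v^ru^\beta.
\end{equation}

\noindent{\it Case (i).}
At $x_0$ we have $v^{r-1}u^\beta\ge c_0\jb{x_0}^{-\nu}u^\gamma$, where
\[
(\nu,\gamma)=
\begin{cases}
((r-1)\alpha,\ \beta)&\mbox{if }r\ge1,\\
(0,\ \beta+r-1)&\mbox{if }r<1<\beta+r\quad(\mbox{because }v<u),\\
(0,\ \beta)&\mbox{otherwise}\quad(\mbox{because $r<1$ and $v$ is bounded}).
\end{cases}
\]
In each case $\nu<2$ and $\gamma>0$. Take $k=4/\gamma$, then $\theta\in(0,1]$
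with $\alpha\theta\le(2-\nu)/\gamma$, and then $T_1>T$ with
$(1+1/\theta)T_1^{\rho-1}\le1-\delta$. By \eqref{both} we have
$\tau/t\le1+1/\theta$. Thus $\tau^\rho/t\le1-\delta$ also for $t\ge T_1$, so
\eqref{gain} always holds. Moreover $tv\ge c_0u$, so
$tg-f\ge c_0v^{r-1}u^{1+\beta}$. Now \eqref{both} gives
$\eta^2u^\gamma\le C\varepsilon\jb{x_0}^{\nu-2}$, and
\[
G(0,T)\le(u/v)^\theta\eta^ku
\le C\jb{x_0}^{\alpha\theta}\bigl(\eta^{2/\gamma}u\bigr)^{1+\theta}
\le C\varepsilon^{1/\gamma}.
\]

\noindent{\it Case (ii).}
Take $\theta=0$, $\gamma=q+r-1$, $k=2/\gamma$, and $T_1>T$ with $cT_1^q\ge2a$. If
$\tau\ge T_1$, then $tg-f\ge-f\ge\frac c2\,v^pu^{q+r}$. If $\tau<T_1$, then
\eqref{gain} holds and $v<u<T_1v$, so again $tg-f\ge c_0v^pu^{q+r}$. Since
$v^p\ge c_0\jb{x_0}^{-2}$, \eqref{both} gives $\eta^2u^\gamma\le C\varepsilon$.
Hence $G(0,T)\le\eta^ku\le C\varepsilon^{1/\gamma}$.

\smallskip
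In both cases we reach a contradiction as $\varepsilon\to0$, which proves Theorem
\ref{ext}. Finally, let $r=1$, $p\ge0$ and $q>0$. If neither component vanishes
identically, both are positive by Lemma \ref{barrier}, and case (i) applies with
$\alpha=n\Lambda/\lambda$. This proves Corollary \ref{cor}. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{AS} S.N. Armstrong, B. Sirakov, Nonexistence of positive supersolutions
of elliptic equations via the maximum principle, Comm. Partial Differential
Equations 36 (2011), 2011--2047.
\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity
solutions of second order partial differential equations, Bull. Amer. Math. Soc.
27 (1992), 1--67.
\bibitem{CL} A. Cutr\`\i, F. Leoni, On the Liouville property for fully nonlinear
equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 219--245.
\bibitem{Fa} A. Farina, Symmetry of components, Liouville-type theorems and
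classification results for some nonlinear elliptic systems, arXiv:1307.6949.
\bibitem{Ke} J.B. Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math.
10 (1957), 503--510.
\bibitem{Lou} Y. Lou, Necessary and sufficient condition for the existence of
positive solutions of certain cooperative system, Nonlinear Anal. 26 (1996),
1079--1095.
\bibitem{MS} A. Montaru, B. Sirakov, Stationary states of reaction-diffusion and
Schr\"odinger systems with inhomogeneous or controlled diffusion,
arXiv:1504.05791.
\bibitem{MSS} A. Montaru, B. Sirakov, Ph. Souplet, Proportionality of components,
Liouville theorems and a priori estimates for noncooperative elliptic systems,
Arch. Ration. Mech. Anal. 213 (2014), 129--169.
\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math.
7 (1957), 1641--1647.
\bibitem{QS} P. Quittner, Ph. Souplet, Symmetry of components for semilinear
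elliptic systems, SIAM J. Math. Anal. 44 (2012), 2545--2559.
\bibitem{QS2} P. Quittner, Ph. Souplet, Liouville theorems and universal
estimates for superlinear elliptic problems without scale invariance,
arXiv:2407.04154.
\end{thebibliography}

\end{document}
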